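\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The optimal size gap between Monte Carlo\\ and deterministic formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much one-sided error can reduce the size of formulae over the full binary basis. Klauck proved a gap of order $\sqrt N$ for a total function on $N$ inputs, and showed that the Ne\v ciporuk method cannot give more. We obtain the following results. For strong probabilistic formulae (distributions on formulae) the largest gap is $\Theta(N)$: some total function has Monte Carlo size $O(N)$, but Las Vegas and deterministic size $\Omega(N^2)$. More generally, for $N\le s\le 2^{N-\sqrt N}$ the largest deterministic size of a function of Monte Carlo size at most $s$ is $\Theta(s\log(2^N/s))$. For fair formulae, which pay for reading their random bits, we get a gap of $\Omega(\sqrt{N\log s/\log N})$ at size $s$, which reaches $\Omega(N/\log N)$ at near-exponential size. We also separate generalized quantum formulae of linear size from pure and from Las Vegas quantum formulae by a factor $\Omega(N/\log N)$. The lower bounds are counting arguments, and the functions are not explicit.
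\end{abstract}

\section{Introduction}

Randomness can be removed from any nonuniform model of computation by fixing enough random strings \cite{Ad78}. For a formula with one-sided error on $N$ inputs this multiplies the size by $O(N)$. We ask whether this factor is necessary for total functions when all gates of fan-in two are allowed.

There are two standard models. A \emph{strong} probabilistic formula is a distribution on deterministic formulae. A \emph{fair} one is a single formula with additional random variables. Klauck \cite{Kl97,Kl07} showed that testing whether a matrix product is nonzero has fair Monte Carlo formulae of size $O(N)$ and needs strong Las Vegas formulae of size $\Omega(N^{3/2})$ \cite[Corollary 3.13]{Kl07}. He derived a gap of the same order between two-sided and one-sided error, and similar gaps for quantum formulae \cite[Corollaries 6.6 and 6.12]{Kl07}.

He also proved that the Ne\v ciporuk bound \cite{Ne66} of a total function exceeds its strong probabilistic size by a factor of at most $O(\sqrt N)$ \cite[Theorem 3.9]{Kl07}. Finding a better separation is the first open problem of his paper, and we know of no improvement since. Further limitations of the Ne\v ciporuk method are given in \cite{BGMS16}. For uniform algorithms, Chen and Tell \cite{CT21} show under a hardness conjecture that derandomization can cost a factor close to $N$.

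Our approach is as follows. In the communication game behind the Ne\v ciporuk method, Alice holds at most $N$ bits. We let her hold the function itself, drawn from a family whose members need far more than $N$ bits to describe. A Las Vegas formula must convey half of this description. A Monte Carlo formula only has to hold a fingerprint of it.

First we treat strong formulae, where the answer is exact. There is a function of Monte Carlo size $O(N)$ and Las Vegas size $\Omega(N^2)$ (Corollary~\ref{cor:lin}), so the factor $O(N)$ is optimal. The largest gap at size $s$ is $\Theta(\log(2^N/s))$ for all $N\le s\le 2^{N-\sqrt N}$ (Theorem~\ref{thm:main}). The largest gap between two-sided and one-sided error lies between $\Omega(N)$ and $O(N\log N)$ (Corollary~\ref{cor:two}).

Then we compare fair Monte Carlo with strong Las Vegas formulae, the pair of models in Klauck's theorem. Here the description is stored in the pattern in which the random variables are read. We obtain a gap of $\Omega(\sqrt{N\log s/\log N})$ at size $s$ (Theorem~\ref{thm:fair}). This is $\omega(\sqrt N)$ as soon as $s$ is superpolynomial, and it reaches $\Omega(N/\log N)$ (Corollary~\ref{cor:fair}).

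Finally we turn to quantum formulae. We raise the lower bounds in both of Klauck's quantum separations to $\Omega(N^2/\log N)$, for a function with generalized quantum formulae of linear size (Theorem~\ref{thm:q}). The Las Vegas bound holds even if the formulae may use an entangled auxiliary state.

One case remains open. Klauck's function is explicit and its fair formulae have linear size. Our functions come from counting, and for fair formulae of linear size we do not improve on $N^{3/2}$. Theorem~\ref{thm:limit} shows that counting subfunctions cannot improve his exponent in that case.

Several ingredients are classical. Counting formulae goes back to Riordan and Shannon \cite{RS42}, and storing many bits in the label of one leaf to Lupanov \cite{Lu60}. Replacing variables by parities is Andreev's device \cite{An87}. The fingerprints are random parity checks \cite{Fr77} and tabulation hashing \cite{CW79}. The entropy argument for Las Vegas formulae follows \cite{HS01,Kl07}.

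The paper is organized as follows. In \S2 we define the models and collect known facts. In \S3 we develop the lower bound method. In \S4 we apply it to strong and fair formulae, and in \S5 to quantum formulae. In \S6 we list open problems.

\section{Preliminaries}

All functions are total, logarithms have base 2, and $\ip{\cdot}{\cdot}$ is the inner product over $\Z_2$. Implied constants are absolute and $N$ is sufficiently large. A function of fewer than $N$ variables is regarded as a function of $N$ variables that ignores the others. We use basic facts about the entropy $H$ and prefix codes, see \cite{CT91}.

\subsection{Probabilistic formulae}

The definitions are those of \cite{Kl07}.

\begin{definition}
A formula is a binary tree with arbitrary Boolean gates, whose leaves are variables or constants. Its size is the number of nonconstant leaves.

A strong probabilistic formula is a distribution on formulae, and its size is the expected size. A fair probabilistic formula is a formula that may also read independent, uniformly random variables. Their occurrences count towards its size.

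A probabilistic formula computes $f$ with bounded error if it errs with probability at most $1/3$ on every input. It is a Monte Carlo formula for $f$ if it never accepts a 0-input and accepts every 1-input with probability at least $1/2$.

A strong Las Vegas formula for $f$ is a distribution on pairs $(F,V)$ of formulae such that, for every $x$, $V(x)=1$ implies $F(x)=f(x)$, and $\Pr[V(x)=1]\ge1/2$. Its size is the expected total size of the pair.
\end{definition}

We write $L(f)$ for the deterministic size, and $L_0(f)$, $L_1(f)$, $L_2(f)$ for the strong Las Vegas, Monte Carlo and bounded error size. Clearly $L_0(f)\le L(f)$. Every fair formula gives a strong formula of no larger size.

Given formulae $F_\alpha$ for $\alpha\in\{0,1\}^k$, the \emph{selector} with address $a=(a_1,\dots,a_k)$ outputs the value of $F_a$. It is built recursively as $(\neg a_k\wedge F')\vee(a_k\wedge F'')$, where $F',F''$ are selectors with address $(a_1,\dots,a_{k-1})$. It contains each $F_\alpha$ once and reads $a_j$ exactly $2^{k-j+1}$ times. So it has fewer than $2\cdot2^k$ address leaves.

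\begin{fact}[\cite{Va84,Bo85}, see {\cite[\S2.3]{Kl07}}]\label{fact:maj}
There is a formula of size $O(k^2)$ on $k$ variables that accepts all inputs with at least $2k/3$ ones and rejects all inputs with at most $k/3$ ones.
\end{fact}

The upper bounds on our gaps come from standard sampling arguments.

\begin{lemma}\label{lem:derand}
For every function $f$ on $N$ inputs:
\begin{enumerate}
\item $L(f)\le t\,L_1(f)+N2^{N-t}$ for every integer $t\ge1$.
\item $L_1(f)=O(N\log N)\cdot L_2(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement take the OR of $t$ independent samples of a Monte Carlo formula. It accepts no 0-input, and the expected number of rejected 1-inputs is at most $2^{N-t}$. Add a conjunction of $N$ literals for each of these inputs. The result always computes $f$, and its expected size obeys the bound.

For the second statement, reduce the error to $1/10$ by a majority vote of constantly many samples. Applying Fact~\ref{fact:maj} to $O(\log N)$ samples reduces it to $1/(8N)$, at expected size $O(L_2(f)\log^2N)$. Now take the AND of $t=\lceil (N+2)/\log(8N)\rceil\le N$ samples. A given 0-input is accepted with probability at most $2^{-N-2}$, and a given 1-input is rejected with probability at most $1/8$. So with probability at least $3/4$ no 0-input is accepted. Conditioned on this event we have a Monte Carlo formula of expected size $O(t\,L_2(f)\log^2N)$.
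\end{proof}

\subsection{Quantum formulae}

\begin{definition}
A quantum formula consists of a binary tree and a fixed auxiliary state. The gates are arbitrary physically allowed operations from two qubits to one. A leaf carries an input variable or a qubit of the auxiliary state, and each such qubit is used once. The qubit at the root is measured in the standard basis. The size is the number of leaves.

The formula is \emph{pure} \cite{Ya93} if the auxiliary state is a standard basis state. It is \emph{generalized} \cite{Kl07} if this state is a mixture of tensor products of one-qubit states.

A quantum Monte Carlo formula has error at most $1/3$ and never accepts a 0-input. A quantum Las Vegas formula for $f$ is a pair of Monte Carlo formulae for $f$ and $\neg f$, and its size is their total size.
\end{definition}

One-qubit gates can be merged into their neighbours. Our lower bound proofs work unchanged for any constant fan-in. We need two known results.

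\begin{fact}[{\cite[Theorem 5.11]{Kl07}}]\label{fact:qlv}
Suppose the communication matrix of a total function has $R$ different rows. Then every quantum one-way protocol without prior entanglement that never errs, and gives up with probability at most $1/2$ on every input, sends at least $\frac12\log R$ qubits.
\end{fact}

\begin{fact}[\cite{VMC02}]\label{fact:prog}
For every $m$ there is a fixed procedure with the following property. For every angle $\theta$ there is a program state on $m$ qubits with which the procedure applies $Z_\theta=\mathrm{diag}(1,e^{i\theta})$ exactly to a given qubit with probability $1-2^{-m}$, and otherwise reports failure. This probability does not depend on the state acted upon.
\end{fact}

\section{The lower bound method}

A strong formula has no short description, because the distribution is arbitrary. So we cannot count Las Vegas formulae directly. The next lemma shows that a single sample already carries half of the information about the function. It is a variant of the bound for Las Vegas one-way communication in \cite{HS01} and \cite[Lemma 4.3, Theorem 5.11]{Kl07}.

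\begin{lemma}\label{lem:ent}
Let $G$ be uniformly distributed on a set $\G$ of Boolean functions with a common finite domain, and let $M$ be a discrete random variable. Suppose that for every $x$ there is a map $\phi_x$ such that $\phi_x(M)\in\{G(x),?\}$ always, and $\Pr[\phi_x(M)=\,?\mid G=g]\le1/2$ for all $g\in\G$. Then $H(M)\ge\frac12\log|\G|$.
\end{lemma}

\begin{proof}
List the domain as $x_1,x_2,\dots$ and put $G_i=G(x_i)$ and $Y_i=\phi_{x_i}(M)$. For $\alpha,\beta\ge0$ let
\[\Phi(\alpha,\beta)=(\alpha+\beta)\log(\alpha+\beta)-\alpha\log\alpha-\beta\log\beta .\]
This function is homogeneous of degree one. It is nondecreasing in each argument, since for example $\partial\Phi/\partial\alpha=\log((\alpha+\beta)/\alpha)$.

Fix $i$ and condition on a value of $G_{<i}=(G_1,\dots,G_{i-1})$. Under this condition let $p_b=\Pr[G_i=b]$ and $e_b=\Pr[G_i=b,\ Y_i=\,?]$. Averaging the hypothesis over $g$ gives $e_b\le p_b/2$. Unless $Y_i=\,?$, the value of $Y_i$ determines $G_i$. So the entropy of $G_i$ given $Y_i$ is
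\[\Phi(e_0,e_1)\le\Phi(p_0/2,p_1/2)=\Phi(p_0,p_1)/2,\]
which is half the entropy of $G_i$. Hence $H(G_i\mid G_{<i},Y_i)\le H(G_i\mid G_{<i})/2$.

Since $Y_i$ is a function of $M$, the chain rule gives
\[H(G\mid M)=\sum_iH(G_i\mid G_{<i},M)\le\sum_iH(G_i\mid G_{<i},Y_i)\le H(G)/2 .\]
Therefore $H(M)\ge H(G)-H(G\mid M)\ge H(G)/2$.
\end{proof}

It will be useful to charge different amounts for different variables.

\begin{definition}
A weighting assigns a positive integer $w_v$ to every variable $v$ so that $\sum_v2^{-w_v}\le1$. The weight $w(F)$ of a formula is the sum of the weights of its nonconstant leaves. The weight of a pair of formulae is the sum of their weights.
\end{definition}

\begin{theorem}\label{thm:count}
For every weighting, at most $2^{16W+8}$ functions have a strong Las Vegas formula of expected weight at most $W$.
\end{theorem}

\begin{proof}
First we encode formulae. By Kraft's inequality the variables have a prefix code with lengths $w_v$. Propagating constants turns a formula $F$ into a constant, or into a formula of no larger weight all of whose leaves are literals. One bit tells which case holds, and a constant takes one more bit.

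In the second case we list the nodes in preorder. A gate takes a marker bit and four bits for its truth table. A leaf takes a marker bit, a sign bit and the code of its variable. With $\ell\le w(F)$ leaves the length is at most $1+5(\ell-1)+2\ell+w(F)\le8w(F)$. So we have a prefix code in which $F$ takes at most $8w(F)+2$ bits.

Let $\G$ be the set of functions in the statement. Choose $G\in\G$ uniformly, sample a pair $(F,V)$ from its Las Vegas formula, and let $M$ be the concatenation of the codes of $F$ and $V$. The entropy of $M$ is at most its expected length, which is at most $8W+4$. Let $\phi_x(M)$ be $F(x)$ if $V(x)=1$, and $?$ otherwise. Lemma~\ref{lem:ent} gives $\log|\G|\le16W+8$.
\end{proof}

Giving every variable weight $\lceil\log N\rceil$ yields the following.

\begin{corollary}\label{cor:count}
At most $2^{16S\lceil\log N\rceil+8}$ functions $f$ on $N$ inputs satisfy $L_0(f)\le S$.
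\end{corollary}

We now combine counting with a random restriction. Fix a weighting and an integer $q\ge1$. For a function $g$, let $g^{[q]}$ be obtained by replacing each variable $v$ by the parity of $qw_v$ new variables, called the copies of $v$.

\begin{theorem}\label{thm:xor}
Every nonempty set $\G$ of functions on the weighted variables contains a function $g$ with
\[L_0(g^{[q]})\ge q\,(\log|\G|-8)/16 .\]
\end{theorem}

\begin{proof}
Let $S$ be the maximum of $L_0(g^{[q]})$ over $g\in\G$. Sample a pair from an optimal Las Vegas formula for $g^{[q]}$. Independently, choose for every $v$ one of its copies uniformly at random, rename it $v$, and set the other copies to 0. Every such restriction turns $g^{[q]}$ into $g$, so we obtain a strong Las Vegas formula for $g$.

A leaf labelled by a copy of $v$ survives with probability $1/(qw_v)$ and then has weight $w_v$. So the expected weight is at most $S/q$, and Theorem~\ref{thm:count} gives $\log|\G|\le16S/q+8$.
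\end{proof}

\section{Functions for which Monte Carlo probabilism helps most}

\subsection{Strong formulae}

Non-membership in a subspace of $\Z_2^N$ is detected by one random parity check, and there are $2^{\Theta(N^2)}$ subspaces. With Corollary~\ref{cor:count} this already gives a gap of $\Omega(N/\log N)$. To reach the optimum, each sampled leaf must carry $\Omega(\log N)$ bits. We achieve this by providing all parities of a short vector as input variables.

For $e\in\Z_2^{\,\ell}$ let $h(e)=(\ip ue)_{u\in\Z_2^{\,\ell}}$. The map $h$ is linear and injective. Its image $C$ is the Hadamard code.

\begin{definition}
Let $T=(T_\alpha)_{\alpha\in\{0,1\}^k}$ be a list of $m\times\ell$ matrices over $\Z_2$. The function $f_T$ has inputs $a\in\{0,1\}^k$, $y\in\Z_2^m$ and $z=(z_u)_{u\in\Z_2^{\,\ell}}$. It is defined by
\[f_T(a,y,z)=0\iff \text{there is an $e$ with } z=h(e)\text{ and }y=T_ae .\]
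\end{definition}

The vector $T_ae$ is the only $y$ with $f_T(a,y,h(e))=0$. So different lists give different functions, and there are $2^{2^km\ell}$ of them.

\begin{theorem}\label{thm:up}
Every $f_T$ has a strong Monte Carlo formula in which each sample has size at most $2^\ell+m+3\cdot2^k$.
\end{theorem}

\begin{proof}
Choose $r\in\Z_2^m$ and $c\in C^\perp$ uniformly and independently. Put $u(\alpha)=T_\alpha^{\top}r$, and let the sample be
\[F(a,y,z)=\ip cz\oplus\ip ry\oplus z_{u(a)} .\]
The last term is a selector with address $a$ whose $\alpha$th entry is the single leaf $z_{u(\alpha)}$. This gives the size bound.

If $z\notin C$, then $\ip cz$ is a uniform bit independent of $r$, so $F$ accepts with probability $1/2$. If $z=h(e)$, then $\ip cz=0$ and $z_{u(a)}=\ip{T_a^\top r}{e}=\ip r{T_ae}$. Hence $F=\ip r{y\oplus T_ae}$. This is always 0 if $y=T_ae$, and it is a uniform bit otherwise.
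\end{proof}

\begin{theorem}\label{thm:main}
Let $N\le s\le2^{N-\sqrt N}$. Among the functions $f$ on $N$ inputs with $L_1(f)\le s$, the maximum of $L(f)$ and the maximum of $L_0(f)$ are both
\[\Theta\bigl(s\log(2^N/s)\bigr).\]
\end{theorem}

\begin{proof}
Put $d=\log(2^N/s)$, so that $\sqrt N\le d\le N$. Lemma~\ref{lem:derand} with $t=\lceil d+\log N\rceil$ gives $L_0(f)\le L(f)\le(t+1)s=O(sd)$.

For the lower bound choose
\[k=\lfloor\log(s/6)\rfloor,\qquad m=\lfloor d/4\rfloor,\qquad \ell=\lfloor\log(d/4)\rfloor .\]
The functions $f_T$ have $k+m+2^\ell\le\log s+d=N$ variables. By Theorem~\ref{thm:up} they satisfy $L_1(f_T)\le d/2+s/2\le s$.

We have $2^k\ge s/12$, $m\ge d/5$ and $\ell\ge\frac13\log N$. So there are at least $2^{sd\log N/180}$ such functions. By Corollary~\ref{cor:count}, for a small enough constant $\gamma>0$ only a $2^{-\Omega(sd\log N)}$ fraction of them satisfy $L_0(f_T)\le\gamma sd$.
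\end{proof}

\begin{corollary}\label{cor:lin}
There is a function on $N$ inputs with a strong Monte Carlo formula of size at most $N$, for which every deterministic and every strong Las Vegas formula has size $\Omega(N^2)$. The largest size gap between strong Monte Carlo formulae and either of these models is $\Theta(N)$.
\end{corollary}

\begin{proof}
Take $s=N$ in Theorem~\ref{thm:main}. Conversely, Lemma~\ref{lem:derand} with $t=N$ gives $L(f)\le N(L_1(f)+1)$, and a nonconstant $f$ has $L_1(f)\ge1/2$.
\end{proof}

\begin{corollary}\label{cor:two}
There is a function on $N$ inputs with $L_2=O(N)$ and $L_1=\Omega(N^2)$. This gap is optimal up to a factor $O(\log N)$.
\end{corollary}

\begin{proof}
We argue as in \cite[Corollary 3.13]{Kl07}. Let $f$ be the function of Corollary~\ref{cor:lin} on $N-1$ inputs, and let $f'(b,x)=b\oplus f(x)$. The OR of two Monte Carlo samples computes $f$ with error at most $1/4$, so $L_2(f')=O(N)$.

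Fixing $b$ in a Monte Carlo formula for $f'$ gives Monte Carlo formulae $F$ for $f$ and $F'$ for $\neg f$. Then $(F,F\vee F')$ is a Las Vegas formula for $f$. Hence $L_1(f')\ge L_0(f)/3$. The last statement follows from Lemma~\ref{lem:derand}.
\end{proof}

\subsection{Fair formulae}

A fair formula cannot hide a table in a distribution. It can, however, have about as many random variables as leaves. The choice of which random variable a leaf reads then carries about $\log s$ bits.

\begin{definition}
Let $\pi:\{0,1\}^k\to(\{0,1\}^t)^q$. The function $g_\pi$ has inputs $a\in\{0,1\}^k$ and $y=(y_1,\dots,y_q)$ with $y_i\in\{0,1\}^t$. It accepts if and only if $y\ne\pi(a)$.
\end{definition}

Different maps $\pi$ give different functions, so there are $2^{2^kqt}$ of them.

\begin{theorem}\label{thm:fair}
Let $N^2\le s\le2^{N/(2\log N)}$. There is a function on $N$ inputs with a fair Monte Carlo formula of size at most $s$, for which every strong Las Vegas formula has size
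\[\Omega\left(s\sqrt{\frac{N\log s}{\log N}}\right).\]
\end{theorem}

\begin{proof}
The function will be $g_\pi^{[q]}$ for a suitable $\pi$. Put
\[\Lambda=\lceil\log N\rceil+2,\quad t=\left\lfloor\frac{\log s}4\right\rfloor,\quad
q=\left\lfloor\sqrt{\frac N{6t\Lambda}}\right\rfloor,\quad k=\left\lfloor\log\frac s{14q}\right\rfloor .\]
The bounds on $s$ give $t\ge4$ and $6t\Lambda\le N$. Hence $1\le q\le\sqrt N$ and $1\le k\le\log s\le5t$.

Give $a_j$ the weight $\min(j+1,\Lambda)$, and give every bit of $y$ the weight $\Lambda$. Then $g_\pi^{[q]}$ has at most
\[q\Lambda(qt+k)\le6q^2t\Lambda\le N\]
variables. In particular $g_\pi$ has at most $N$ variables. So $\sum_v2^{-w_v}\le\sum_{j\ge1}2^{-j-1}+N2^{-\Lambda}\le1$, and we have a weighting.

Next we construct the Monte Carlo formula. Take random variables $r_{i,u}$ for $1\le i\le q$ and $u\in\{0,1\}^t$, and compute
\[\Bigl(\bigoplus_{i=1}^qr_{i,y_i}\Bigr)\oplus\Bigl(\bigoplus_{i=1}^qr_{i,\pi(a)_i}\Bigr).\]
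If $y=\pi(a)$, this is 0. Otherwise $y_i\ne\pi(a)_i$ for some $i$. Then $r_{i,y_i}$ occurs exactly once in the sum, which is therefore a uniform bit. We replace each occurrence of a variable of $a$ or $y$ by the parity of its copies, and bound the sizes of the two brackets.

The first bracket is the parity of $q$ selectors with addresses $y_1,\dots,y_q$. Each has $2^t$ random leaves and fewer than $2\cdot2^t$ address leaves, and an address leaf is replaced by $q\Lambda$ leaves. So its size is at most
\[q2^t(1+2q\Lambda)\le3q^2\Lambda2^t\le\tfrac12Ns^{1/4}\le s/2 .\]
The second bracket is a single selector with address $a$, whose $\alpha$th entry is the parity $\bigoplus_ir_{i,\pi(\alpha)_i}$ of $q$ random variables. Its size is at most
\[q2^k+\sum_{j=1}^k2^{k-j+1}\,q(j+1)\le7q2^k\le s/2 .\]
So every $g_\pi^{[q]}$ has a fair Monte Carlo formula of size at most $s$.

Finally, $q2^k\ge s/28$. By Theorem~\ref{thm:xor} some $\pi$ satisfies
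\[L_0(g_\pi^{[q]})\ge q\,(2^kqt-8)/16=\Omega(s\,qt).\]
Since $qt\ge\frac12\sqrt{Nt/(6\Lambda)}$ and $t\ge\frac15\log s$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:fair}
There is a size gap of $\Omega(N/\log N)$ between fair Monte Carlo formulae and strong Las Vegas formulae, which is optimal up to a factor $O(\log N)$. There is also a gap of $\Omega(N/\log N)$ between fair bounded error formulae and strong Monte Carlo formulae.
\end{corollary}

\begin{proof}
Take $s=2^{N/(2\log N)}$ in Theorem~\ref{thm:fair}. Optimality follows from Corollary~\ref{cor:lin}. The construction in Corollary~\ref{cor:two} preserves fairness and gives the second statement.
\end{proof}

Large $s$ is needed for this kind of argument. The next theorem extends the limitation in \cite[Theorem 3.9]{Kl07} from a single function to a family. As usual, a $B$-subfunction is obtained by fixing all variables outside $B$.

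\begin{theorem}\label{thm:limit}
Let $B_1,\dots,B_p$ partition the $N$ inputs, let $s\ge N$, and let $s_1+\dots+s_p\le s$. Let $\mathcal F$ be a nonempty family of functions, each with a fair Monte Carlo formula of size at most $s$ that has at most $s_i$ leaves labelled from $B_i$ for every $i$. Let $\mathcal S_i$ be the set of all $B_i$-subfunctions of members of $\mathcal F$. Then
\[\sum_i\log|\mathcal S_i|=O\bigl(s\sqrt{N\log s}\bigr).\]
\end{theorem}

\begin{proof}
Every $g\in\mathcal S_i$ has a fair Monte Carlo formula of size at most $s$, with at most $N$ input variables and $s$ random variables. The encoding in Theorem~\ref{thm:count} gives $\log|\mathcal S_i|=O(s\log s)$.

Put $b_i=|B_i|$. By a union bound, $g$ is the OR of $b_i+1$ formulae obtained by fixing the random variables. Take the subtree spanned by the at most $s_i$ input leaves, and contract its nodes with only one child. This labelled binary tree is the same for all settings of the random variables, and it can be described by $O(s_i\log(2b_i)+1)$ bits. A setting determines only its binary gates and a unary gate at the root, which takes $O(s_i+1)$ bits. So also $\log|\mathcal S_i|=O(b_i(s_i+1))$.

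Let $\beta=\sqrt{N\log s}$. At most $N/\beta$ blocks have $b_i>\beta$, and by the first bound they contribute $O(s\beta)$. By the second bound the remaining blocks contribute $O(s\beta+N)$.
\end{proof}

The lower bound in Theorem~\ref{thm:xor} is at most such a sum: divide the copies of each variable evenly among $q$ blocks. Thus Theorem~\ref{thm:fair} is within a factor $O(\sqrt{\log N})$ of the limit in Theorem~\ref{thm:limit}, throughout its range of $s$.

\section{Gaps for quantum formulae}

We first extend Corollary~\ref{cor:count} to three further models.

\begin{lemma}\label{lem:q}
For $S\ge2$, at most $2^{O(S\log(NS))}$ functions on $N$ inputs have a formula of size at most $S$ of one of the following kinds:
\begin{enumerate}
\item a fair probabilistic formula with bounded error;
\item a pure quantum formula with bounded error;
\item a quantum Las Vegas formula with arbitrary, possibly entangled, auxiliary states.
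\end{enumerate}
\end{lemma}

\begin{proof}
A fair formula of size $S$ has at most $S$ random variables, and it computes at most one function. So the first case follows from the encoding in Theorem~\ref{thm:count}.

For the second case, the gates form a bounded subset of a real vector space of constant dimension. Hence there is a set of $S^{O(1)}$ gates that approximates every gate within $1/(10S)$ in the diamond norm. Replacing all gates of a formula by their approximations changes each acceptance probability by at most $1/10$. So the function is determined by a labelled tree with gates from this set, which takes $O(S\log(NS))$ bits.

In the third case approximation would introduce errors. As in \cite[Theorem 6.10]{Kl07} we use programmable gates instead. Let $\G$ be the set of functions in question. Alice receives $f\in\G$, Bob receives $x$, and Bob has to output $f(x)$. The communication matrix has $|\G|$ different rows.

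Alice takes the two Monte Carlo formulae for $f$ and $\neg f$. Each gate is a unitary operation on its inputs and $O(1)$ blank qubits, after which all but one qubit are discarded. This unitary is a product of $O(1)$ CNOT gates and one-qubit unitaries \cite{BBC95}. Up to a phase, a one-qubit unitary is a product of three rotations $Z_\theta$ and two Hadamard gates. So the two formulae become circuits with $O(S)$ fixed gates and at most $R=O(S)$ rotations.

Alice sends the layouts of the circuits, including the input labels, and the at most $S$ auxiliary qubits. For each rotation she also sends the program of Fact~\ref{fact:prog} with $m=\lceil\log(4R)\rceil$. The message has $O(S\log(NS))$ qubits.

Bob runs both circuits on $x$, and gives up if a rotation fails. With probability at least $3/4$ none fails, and conditioned on this the simulation is exact. He outputs 1 if the formula for $f$ accepts, outputs 0 if the formula for $\neg f$ accepts, and gives up otherwise. He never errs, and he answers with probability at least $\frac34\cdot\frac23=\frac12$. Fact~\ref{fact:qlv} gives $\log|\G|=O(S\log(NS))$.
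\end{proof}

\begin{theorem}\label{thm:q}
There is a function on $N$ inputs with a generalized quantum Monte Carlo formula of size $4N$, for which every formula of one of the three kinds in Lemma~\ref{lem:q} has size $\Omega(N^2/\log N)$. The gap to pure quantum formulae is optimal up to a factor $O(\log N)$.
\end{theorem}

\begin{proof}
For a subspace $U\subseteq\Z_2^N$ let $f_U(x)=1$ if and only if $x\notin U$. As auxiliary state take the uniform mixture of the basis states $|r\rangle|r'\rangle$ with $r,r'\in U^\perp$. The formula $\ip rx\vee\ip{r'}x$ has $4N$ leaves. It never accepts if $x\in U$, and it accepts with probability $3/4$ otherwise.

The graphs of the linear maps from $\Z_2^{\lfloor N/2\rfloor}$ to $\Z_2^{\lceil N/2\rceil}$ are $2^{\lfloor N^2/4\rfloor}$ different subspaces. Lemma~\ref{lem:q} with $S=\gamma N^2/\log N$, for a small constant $\gamma>0$, gives the lower bounds for almost all of them.

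For optimality, consider any generalized Monte Carlo formula of size $s$. Draw a product state from its mixture. With this state no 0-input is accepted. A given 1-input has acceptance probability at least $2/3$ on average, hence at least $1/3$ for at least half of the draws. By a union bound there are $N+1$ product states such that every 1-input is accepted with probability at least $1/3$ under one of them.

A product state can be prepared from constants by one-qubit gates. The OR of three copies of each of the resulting $N+1$ formulae is a pure formula of size $O(Ns)$. Its error is at most $(2/3)^3<1/3$.
\end{proof}

The advantage in Theorem~\ref{thm:q} comes from the classically correlated bits that a generalized formula may read, not from interference. Against strong formulae the logarithmic loss disappears.

\begin{corollary}
The function in Corollary~\ref{cor:lin} can be chosen so that every formula of one of the three kinds in Lemma~\ref{lem:q} also has size $\Omega(N^2)$.
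\end{corollary}

\begin{proof}
For $s=N$ the proof of Theorem~\ref{thm:main} provides $2^{\Omega(N^2\log N)}$ functions. For a small constant $\gamma>0$, Corollary~\ref{cor:count} and Lemma~\ref{lem:q} with $S=\gamma N^2$ exclude only a vanishing fraction of them.
\end{proof}

\section{Conclusions}

We have shown that the factor $O(N)$ in the derandomization of Monte Carlo formulae is optimal for total functions, even if the simulation may be Las Vegas. For strong formulae this holds up to a constant factor, already at linear size. For fair formulae it holds up to a logarithmic factor, at near-exponential size. The $\sqrt N$ limit of the Ne\v ciporuk method is therefore a limit of that method only.

The following problems remain open.
\begin{enumerate}
\item Find a function, preferably explicit, with fair Monte Carlo formulae of size $O(N)$ and deterministic size $N^{3/2+\Omega(1)}$. By Theorem~\ref{thm:limit} this needs an argument other than counting subfunctions.
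\item Remove the factor $\log N$ from Corollary~\ref{cor:fair} and Theorem~\ref{thm:q}.
\item Determine the largest gap between two-sided error and determinism. It is $\Omega(N)$ by Corollary~\ref{cor:lin}, and $O(N^2)$ by sampling and Fact~\ref{fact:maj}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ad78} L.~Adleman, Two theorems on random polynomial time, Proc.\ 19th FOCS, 1978, 75--83.

\bibitem{An87} A.~E.~Andreev, On a method for obtaining more than quadratic effective lower bounds for the complexity of $\pi$-schemes, Moscow Univ.\ Math.\ Bull.\ 42 (1987), 63--66.

\bibitem{BBC95} A.~Barenco et al., Elementary gates for quantum computation, Phys.\ Rev.\ A 52 (1995), 3457--3467.

\bibitem{BGMS16} P.~Beame, N.~Grosshans, P.~McKenzie and L.~Segoufin, Nondeterminism and an abstract formulation of Ne\v ciporuk's lower bound method, ACM Trans.\ Comput.\ Theory 9 (2016); arXiv:1608.01932.

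\bibitem{Bo85} R.~B.~Boppana, Amplification of probabilistic Boolean formulas, Proc.\ 26th FOCS, 1985, 20--29.

\bibitem{CW79} J.~L.~Carter and M.~N.~Wegman, Universal classes of hash functions, J.~Comput.\ System Sci.\ 18 (1979), 143--154.

\bibitem{CT21} L.~Chen and R.~Tell, Simple and fast derandomization from very hard functions: eliminating randomness at almost no cost, Proc.\ 53rd STOC, 2021; ECCC TR20-148.

\bibitem{CT91} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, Wiley, 1991.

\bibitem{Fr77} R.~Freivalds, Probabilistic machines can use less running time, Proc.\ IFIP Congress, 1977, 839--842.

\bibitem{HS01} J.~Hromkovi\v c and G.~Schnitger, On the power of Las Vegas for one-way communication complexity, OBDDs, and finite automata, Inform.\ and Comput.\ 169 (2001), 284--296.

\bibitem{Kl97} H.~Klauck, On the size of probabilistic formulae, Proc.\ 8th ISAAC, 1997.

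\bibitem{Kl07} H.~Klauck, One-way communication complexity and the Ne\v ciporuk lower bound on formula size, SIAM J.~Comput.\ 37 (2007), 552--583. Statement numbers refer to arXiv:cs/0111062.

\bibitem{Lu60} O.~B.~Lupanov, Complexity of formula realization of functions of logical algebra, Problemy Kibernetiki 3 (1960), 61--80.

\bibitem{Ne66} E.~I.~Ne\v ciporuk, A Boolean function, Soviet Math.\ Dokl.\ 7 (1966), 999--1000.

\bibitem{RS42} J.~Riordan and C.~E.~Shannon, The number of two-terminal series-parallel networks, J.~Math.\ and Phys.\ 21 (1942), 83--93.

\bibitem{Va84} L.~G.~Valiant, Short monotone formulae for the majority function, J.~Algorithms 5 (1984), 363--366.

\bibitem{VMC02} G.~Vidal, L.~Masanes and J.~I.~Cirac, Storing quantum dynamics in quantum states: a stochastic programmable gate, Phys.\ Rev.\ Lett.\ 88 (2002), 047905; arXiv:quant-ph/0102037.

\bibitem{Ya93} A.~C.-C.~Yao, Quantum circuit complexity, Proc.\ 34th FOCS, 1993, 352--361.

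\end{thebibliography}

\end{document}
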